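\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{theointro}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{Note*}{Notation}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\out}{out}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

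\title{Divided power Poisson algebras in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula, as a sum over hypertrees, for the distributive law which governs divided power Poisson algebras. We deduce an explicit characterisation of these algebras in every prime characteristic, in which the Frobenius of a product is a sum over oriented trees. We extend the characterisation to brackets of any degree, and we evaluate the correction term in Cohen's Cartan formula for the top homology operation at all odd primes.
\end{abstract}

\tableofcontents

\section{Introduction}

Divided powers, which go back to Cartan \cite{Ca}, provide a commutative algebra with substitutes $\gamma_m(a)$ for the fractions $a^m/m!$. Fresse \cite{Fr} showed that they arise when coinvariants are replaced by invariants in the construction of free algebras. Any reduced operad $\cP$ gives in this way a monad
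\[
\Gamma(\cP,V)=\bigoplus_{k\ge1}\big(\cP(k)\otimes V^{\otimes k}\big)^{\Sg_k},
\]
whose algebras are the divided power $\cP$-algebras. For $\Com$ one recovers Cartan's notion. For $\Lie$ one obtains restricted Lie algebras, whose $p$-map we call the Frobenius and denote by $F$.

A divided power algebra over the Poisson operad $\Pois=\Com\circ\Lie$ carries both structures. According to Fresse \cite{Fr}, they are bound in characteristic $p$ by three relations besides the Leibniz rule. One of these has the shape
\[
F(ab)=\sum_{i,j}a^ib^j\,\Gamma_{i,j},
\]
where the $\Gamma_{i,j}$ are polynomials in the iterated brackets of $a$ and $b$. Such polynomials first occur in Cohen's work on iterated loop spaces \cite{Co}. Fresse determined them for $p=2$. Ikonicoff \cite{Ik} developed a general method for products of operads with a distributive law and treated $p=3$. He left the primes $p\ge5$ open, and suggested handling them one at a time by computer.

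The same problem arises for restricted Poisson algebras. Bezrukavnikov and Kaledin \cite{BK} define the corresponding polynomial implicitly, from the expression $(ab)^p-a^pb^p$ in a free associative algebra. For $p$ odd, Bao, Ye and Zhang \cite{BYZ} show that it equals
\begin{equation}\label{eqBYZ}
(a^p+b^p)J(a,b)-\tfrac12\big(J(a^2,b^2)+J(a^2+b^2,2ab)\big),
\end{equation}
where $J(x,y)=F(x+y)-F(x)-F(y)$ is Jacobson's Lie polynomial. This expression still contains iterated brackets of products, which must be expanded to find the $\Gamma_{i,j}$. The expansion is given in \cite[Remark 3.6]{BYZ} for $p=3$.

We determine the $\Gamma_{i,j}$ for all primes at once. A \emph{$p$-tree} is an isomorphism class of trees with $p$ edges, the edges being oriented and numbered from $1$ to $p$. At a vertex $v$, read the adjacent edges in increasing order, writing $a$ for an outgoing edge and $b$ for an incoming one. This gives a word $w_v=x_1\otimes\dots\otimes x_d$. We set
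\[
[w_v]=[\dots[[x_1;x_2];x_3];\dots;x_d],
\]
and we denote by $\out(v)$ the number of outgoing edges. A vertex is \emph{inner} if it is not a leaf. The tree is \emph{admissible} if the word of each inner vertex begins with $a\otimes b$. Let $\mathcal T_{i,j}$ be the set of admissible $p$-trees in which $i$ leaves are sources and $j$ leaves are sinks, and put
\begin{equation}\label{eqGamma}
\Gamma_{i,j}=\sum_{T\in\mathcal T_{i,j}}\ \prod_{v\text{ inner}}\frac{[w_v]}{\out(v)}.
\end{equation}
All the denominators lie between $1$ and $p-1$.

\begin{theointro}[\ref{theoPois}, \ref{propnonzero}]\label{intro1}
In any characteristic $p>0$, a $\Gamma(\Pois)$-algebra is a Poisson algebra equipped with divided powers for its product and with a Frobenius for its bracket, such that:
\begin{enumerate}[label=(P\arabic*)]
\item $[\gamma_p(a);b]=\gamma_{p-1}(a)[a;b]$,
\item $F(ab)=\sum_{i,j}a^ib^j\,\Gamma_{i,j}$, with $\Gamma_{i,j}$ given by \eqref{eqGamma},
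\item $F(\gamma_p(a))=0$.
\end{enumerate}
The polynomial $\Gamma_{i,j}$ is non-zero exactly when $i,j\ge1$ and $i+j\le p$.
\end{theointro}

Relations (P1)--(P3) are three values of the distributive law $\tilde\rho$ between the monads $\Gamma(\Lie)$ and $\Gamma(\Com)$. We obtain them from a formula for the whole law. The notation is explained in Sections \ref{sechyper} and \ref{seclaw}.

\begin{theointro}[\ref{theolaw}]\label{intro2}
The law $\tilde\rho$ is the restriction, to the free restricted Lie algebra inside the tensor algebra, of the map
\[
f_1\otimes\dots\otimes f_k\longmapsto\sum_{(H,c)}\ \prod_{e\in H}w_{e,c}\ \prod_{i=1}^k\partial_{i,c}f_i,
\]
where $(H,c)$ ranges over the coloured hypertrees on $k$ vertices.
\end{theointro}

In particular, we get a chain rule for the Frobenius of an arbitrary divided power polynomial. Its linear case is Jacobson's formula.

In topology, the algebras are graded and the bracket has a degree $n$. Let $\Pois^{(n)}$ be the corresponding operad, so that $\Pois^{(1)}$ is the operad of Gerstenhaber algebras. For $p=2$ there are no signs, and Theorem \ref{intro1} applies to homogeneous elements. For $p$ odd, two new relations appear.

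\begin{theointro}[\ref{theograded}]\label{intro3}
Let $p$ be odd and $n\in\Z$. A $\Gamma(\Pois^{(n)})$-algebra is a $\Pois^{(n)}$-algebra whose product underlies a graded divided power algebra and whose bracket underlies a shifted graded restricted Lie algebra, such that (P1) holds for $a$ even, and:
\begin{itemize}
\item if $n$ is even, (P2) and (P3) hold for $a,b$ even, and for $a,b$ odd,
\begin{equation}\tag{P4}
F(ab)=ab\,\big([a;b]^2-[a;a][b;b]\big)^{(p-1)/2};
\end{equation}
\item if $n$ is odd, then for $a$ even and $b$ odd,
\begin{equation}\tag{P5}
F(ab)=-ab\,\ad_b^{p-1}(a^{p-1}).
\end{equation}
\end{itemize}
\end{theointro}

\begin{theointro}[\ref{theoCohen}]\label{intro4}
Let $p$ be odd and $n\ge1$. In the mod $p$ homology of a $\mathcal C_{n+1}$-space, the correction term in Cohen's Cartan formula for the top operation $\xi(ab)$ is the right-hand side of (P2), (P4) or (P5), according to the parities of $a$ and $b$.
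\end{theointro}

Counts of linear extensions have been used for related $p$-th power identities by Bergman \cite{Ber}, for Hochschild's formula \cite{Ho}, and by Ehret and Gilliers \cite{EG}, for post-Lie algebras. Relation (P5) is of Hochschild's type; see \cite{BEMS} for a version of his formula for Lie--Rinehart superalgebras.

\paragraph*{Outline of the paper:}
Section \ref{secrec} collects the results on divided power algebras that we quote. In Section \ref{sechyper}, we extend the operadic law $\Lie\circ\Com\to\Com\circ\Lie$ to a map $\As\circ\Com\to\Com\circ\As$. The latter involves only permutation modules, so its effect on divided powers can be computed in characteristic $0$. This is done in Section \ref{seclaw}, and proves Theorem \ref{intro2}. Sections \ref{secPois}, \ref{secgraded} and \ref{secCohen} are devoted to Theorems \ref{intro1}, \ref{intro3} and \ref{intro4}. The non-vanishing of the $\Gamma_{i,j}$ is proved in Appendix \ref{app}.

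\begin{Note*}
The base field $\F$ has characteristic $p>0$. Algebras need not have a unit, and $A_+=\F\oplus A$. Commutative products are written by juxtaposition, and concatenation of words by $\otimes$. We put $\ad_a=[a;-]$ and $[k]=\{1,\dots,k\}$.
\end{Note*}

\section{Recollections about divided power algebras}\label{secrec}

This section states what we need from \cite{Fr} and \cite{Ik}. We abbreviate
\[
\sD=\Gamma(\Com),\qquad \sL=\Gamma(\Lie),\qquad \sT=\Gamma(\As).
\]
The usual Schur functor of a symmetric sequence $\cM$ is denoted by $S(\cM)$. Summation over the symmetric groups defines the trace map $S(\cM)\to\Gamma(\cM)$, which is invertible in characteristic $0$.

\begin{fact}[\cite{Fr}]\label{factFr}\leavevmode
\begin{enumerate}[label=\alph*)]
\item The algebras over $\sD$, $\sL$ and $\sT$ are the divided power algebras, the restricted Lie algebras and the associative algebras. The inclusion $\Lie\subset\As$ embeds $\sL(V)$ in the tensor algebra $\sT(V)$, with $[x;y]=x\otimes y-y\otimes x$ and $F(x)=x^{\otimes p}$.
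\item Over any field, for reduced symmetric sequences $\cM,\cN$, there is an isomorphism
\[
\phi:\Gamma(\cM\circ\cN,V)\to\Gamma(\cM,\Gamma(\cN,V)),
\]
natural in $\cM,\cN,V$. It makes $\Gamma$ a monoidal functor and the trace a monoidal transformation.
\end{enumerate}
\end{fact}

If $X$ is a basis of $V$, the divided monomials $\prod_{x\in X}\gamma_{m_x}(x)$ form a basis of $\sD(V)_+$. We denote by $\partial_x$ the derivation which lowers $m_x$ by one, and kills the monomials with $m_x=0$. In any divided power algebra, $z^p=p!\,\gamma_p(z)=0$. If $m=\sum m_kp^k$ in base $p$, then $\gamma_m(z)$ is a non-zero scalar multiple of $\prod_k(\gamma_p^{\circ k}(z))^{m_k}$. Hence $\sD(V)$ is generated by $V$ under linear combinations, products and $\gamma_p$.

\begin{prop}[{\cite[Section 7]{Ik}, \cite{Be}}]\label{propBeck}
Let $\Lambda:\cQ\circ\cP\to\cP\circ\cQ$ be a distributive law of reduced operads. Then $\tilde\Lambda=\phi\,\Gamma(\Lambda)\,\phi^{-1}$ is a distributive law of monads, with composite monad $\Gamma(\cP\circ\cQ)$.

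If $A$ is a $\Gamma(\cQ)$-algebra, then $\Gamma(\cP,A)$ is a $\Gamma(\cP\circ\cQ)$-algebra containing $A$ as a $\Gamma(\cQ)$-subalgebra. Extending the structure of $A$ to that of a $\Gamma(\cP\circ\cQ)$-algebra amounts to giving a $\Gamma(\cP)$-algebra structure $\varepsilon:\Gamma(\cP,A)\to A$ which is a morphism of $\Gamma(\cQ)$-algebras.
\end{prop}

We apply this to the law $\rho:\Lie\circ\Com\to\Com\circ\Lie$ which expands brackets of products by the Leibniz rule. The free $\Gamma(\Pois)$-algebra on $V$ is $\sD\sL(V)$. The map $\tilde\rho:\sL\sD(V)\to\sD\sL(V)$ evaluates, in this algebra, a restricted Lie polynomial in elements of $\sD(V)$.

\section{Hypertrees and the Leibniz rule}\label{sechyper}

In this section, we find a formula for $\rho$ which makes sense for all words, and not just for Lie polynomials. There are no divided powers yet. Let $V$ be the free module on a set $X$ over a commutative ring. Let $S$ and $T$ denote the non-unital symmetric and tensor algebras. A basis of $S(T(V))$ is given by the commutative monomials in the non-empty words on $X$.

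\begin{defi}
Let $f_1,\dots,f_k$ be such monomials. Let $O_i$ be the set of occurrences of factors in $f_i$, and $O=\coprod_iO_i$. A \emph{gluing} is a set partition $\pi$ of $O$ each of whose blocks meets each $O_i$ at most once. A block gives a word, by concatenating its elements in the order of the indices $i$. We denote by $m_\pi\in S(T(V))$ the product of these words, and we set $d(\pi)=|O|-|\pi|$.

The graph $G_\pi$ has vertex set $[k]\sqcup\pi$. Each $o\in O_i$ gives an edge between $i$ and the block of $o$.
\end{defi}

The graph $G_\pi$ has $k+|\pi|$ vertices and $|O|$ edges. So, if it is connected, then $d(\pi)\ge k-1$, with equality exactly when it is a tree.

For monomials $f_1,\dots,f_k$ in the letters of $X$, set
\[
\theta_V(f_1\otimes\dots\otimes f_k)=\sum_{G_\pi\text{ a tree}}m_\pi .
\]
This defines a linear map $\theta_V:T(S(V))\to S(T(V))$ which commutes with all substitutions of letters for letters. Its multilinear parts therefore form a morphism of symmetric sequences
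\[
\theta:\As\circ\Com\to\Com\circ\As,
\]
defined over $\Z$, and $\theta_V=S(\theta,V)$.

\begin{defi}\label{defhyper}
A \emph{hypertree} on $[k]$ is a set $H$ of subsets of $[k]$, each with at least two elements, such that the graph with vertex set $[k]\sqcup H$ and edge set $I(H)=\{(i,e):i\in e\in H\}$ is a tree. A \emph{colouring} of $H$ is a map $c:I(H)\to X$. For $e=\{i_1<\dots<i_r\}\in H$ and $i\in[k]$, we put
\[
w_{e,c}=c(i_1,e)\otimes\dots\otimes c(i_r,e),\qquad
\partial_{i,c}=\prod_{e\ni i}\partial_{c(i,e)}.
\]
On $S(V)$, the symbol $\partial_x$ denotes the ordinary partial derivative.
\end{defi}

\begin{lemm}\label{lemtheta}
For $f_1,\dots,f_k\in S(V)$, the element $\theta_V(f_1\otimes\dots\otimes f_k)$ is equal to
\begin{equation}\label{eqTheta}
\sum_{(H,c)}\ \prod_{e\in H}w_{e,c}\ \prod_{i=1}^k\partial_{i,c}f_i ,
\end{equation}
the sum being taken over the coloured hypertrees on $[k]$.
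\end{lemm}

\begin{proof}
We may assume that the $f_i$ are monomials. Suppose that $G_\pi$ is a tree. Its singleton blocks are leaves, and removing them leaves the graph of a hypertree $H$. To recover $\pi$ from $H$, one chooses for each $i$ an injection $\{e\in H:i\in e\}\to O_i$. The letters at the chosen occurrences define a colouring $c$. For fixed $c$ and $i$, the sum over these injections of the product of the unchosen letters of $f_i$ is $\partial_{i,c}f_i$.
\end{proof}

\begin{prop}\label{proprho}
Over $\F$, the law $\rho$ is the restriction of $\theta$ to $\Lie\circ\Com$.
\end{prop}

The product $\star$ used in the proof is a special case of that of Oudom and Guin \cite{OG}. The cancellation is the classical orthogonality of Lie polynomials and shuffles \cite{Re}.

\begin{proof}
Define an $\F[h]$-bilinear product on $S(T(V))[h]$ by $f\star g=\sum_\pi h^{d(\pi)}m_\pi$, where $\pi$ ranges over all gluings of the monomials $f,g$. A gluing of $f_1,f_2,f_3$ is obtained in exactly one way by gluing $f_1,f_2$, then gluing the result with $f_3$. The same holds if one starts with $f_2,f_3$, and in both cases the exponents $d$ add up. So $\star$ is associative, and by induction
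\[
f_1\star\dots\star f_k=\sum_\pi h^{d(\pi)}m_\pi .
\]
The gluings with $d(\pi)\le1$ show that $f\star g-g\star f\equiv h[f;g]$ modulo $h^2$. Here the bracket is the extension of the commutator of $T(V)$ by the Leibniz rule.

Let $\ell=\sum_{\sigma\in\Sg_k}\lambda_\sigma\,y_{\sigma(1)}\otimes\dots\otimes y_{\sigma(k)}$ be an element of $\Lie(k)$, and let $f_1,\dots,f_k$ be monomials in $X$. By induction on Lie monomials,
\begin{equation}\label{eqstar}
\sum_\sigma\lambda_\sigma\,f_{\sigma(1)}\star\dots\star f_{\sigma(k)}\equiv h^{k-1}\ell(f_1,\dots,f_k)\pmod{h^k}.
\end{equation}
The left-hand side is $\sum_\pi h^{d(\pi)}\sum_\sigma\lambda_\sigma m_\pi^\sigma$, where $m_\pi^\sigma$ is formed by concatenating in the order $\sigma(1),\dots,\sigma(k)$.

Suppose that $G_\pi$ is disconnected. Then $[k]=I\sqcup I'$, with $I,I'$ non-empty, and every block involves only indices of $I$ or only indices of $I'$. Thus $m_\pi^\sigma$ depends only on the two subwords $u,u'$ of $y_{\sigma(1)}\otimes\dots\otimes y_{\sigma(k)}$ indexed by $I$ and $I'$. The sum of the $\lambda_\sigma$ with given $u,u'$ is the coefficient of the pair $(u,u')$ in the coproduct of $\ell$, for the coproduct making the $y_i$ primitive. It vanishes, because $\ell$ is primitive.

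So only connected gluings contribute. Comparing the coefficients of $h^{k-1}$ in \eqref{eqstar} gives
\[
\ell(f_1,\dots,f_k)=\sum_\sigma\lambda_\sigma\,\theta_V(f_{\sigma(1)}\otimes\dots\otimes f_{\sigma(k)}).
\]
When all the letters of the $f_i$ are distinct, the left-hand side is $\rho(\ell;f_1,\dots,f_k)$.
\end{proof}

\section{The distributive law on divided power functors}\label{seclaw}

We now pass to divided powers. Let $V$ be an $\F$-vector space with a totally ordered basis $X$. Formula \eqref{eqTheta}, with the derivations $\partial_x$ of $\sD(V)_+$, defines a linear map
\[
\Theta:\sT\sD(V)\to\sD\sT(V).
\]
We also need to convert words into brackets. Let $w=x_1\otimes\dots\otimes x_r$ be a word of length $r\le p$, let $x$ be its least letter, and let $m$ be the number of occurrences of $x$. Write $[w]$ for the left-normed bracket of $w$, and put
\[
\langle w\rangle=\begin{cases}
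x&\text{if }r=1,\\
F(x)&\text{if }w=x^{\otimes p},\\
[w]/m&\text{if }r\ge2\text{ and }x_1=x\ne x_2,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{theo}\label{theolaw}
The law $\tilde\rho$ is the restriction of $\Theta$ to $\sL\sD(V)$. Moreover, for every $f\in\sD(V)$, the following holds in the free $\Gamma(\Pois)$-algebra on $V$:
\begin{equation}\label{eqchain}
F(f)=\sum_{(H,c)}\ \prod_{e\in H}\langle w_{e,c}\rangle\ \prod_{i=1}^p\partial_{i,c}f,
\end{equation}
where $(H,c)$ ranges over the coloured hypertrees on $[p]$.
\end{theo}

For the second assertion, we use a variant of the Dynkin--Specht--Wever lemma.

\begin{lemm}\label{lemDynkin}
The linear map $\langle-\rangle$ fixes all elements of $\sL(V)$ of length at most $p$.
\end{lemm}

\begin{proof}
By Jacobson's formula, these elements are spanned by the letters $x$, the $F(x)$, and the Lie monomials involving at least two distinct letters. The first two kinds are fixed by definition.

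For a letter $x$, let $\delta_x$ send a word $w$ to $[w]$ if $w$ begins with $x$, and to $0$ otherwise. The algebra $\sT(V)$ acts on $\sL(V)$ on the right, each Lie polynomial $Q$ acting by $[-;Q]$, and $\delta_x(u\otimes v)=\delta_x(u)\cdot v$. So, for Lie polynomials $P,Q$,
\[
\delta_x[P;Q]=[\delta_xP;Q]+[P;\delta_xQ].
\]
Hence $\delta_xP=mP$ when $P$ is a Lie monomial in which $x$ occurs $m$ times. Take $P$ of the third kind, with least letter $x$. Then $0<m<p$. Since $[x;x]=0$, we have $\langle w\rangle=\delta_x(w)/m$ for each word $w$ of $P$. Thus $\langle P\rangle=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theolaw}]
Put $\tilde\theta=\phi\,\Gamma(\theta)\,\phi^{-1}:\sT\sD(V)\to\sD\sT(V)$. By Proposition \ref{proprho} and the naturality of $\phi$, the law $\tilde\rho$ is the restriction of $\tilde\theta$. We show that $\tilde\theta=\Theta$.

Let $\cM,\cN\in\{\As,\Com\}$, and replace $V$ by the free module on $X$ over any commutative ring. The representations which enter the definitions of $\Gamma(\cM\circ\cN,V)$ and $\Gamma(\cM,\Gamma(\cN,V))$ are permutation modules. Their invariants are free on the orbit sums, so they commute with base change.

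The map $\phi^{-1}$ is composed of sums over cosets and of the inverse of the trace of a free action (see \cite[Sections 6 and 7]{Ik}). It is therefore defined over $\Z$. It is also invertible over $\Z$: in each multidegree, it is a map between free abelian groups of finite rank which becomes invertible over every field.

So $\tilde\theta$ is obtained by base change from a map of free abelian groups. The same is true of $\Theta$, and it suffices to compare the two over $\mathbb Q$. There, the trace identifies $\tilde\theta$ with $\theta_V$, by Fact \ref{factFr} b). It identifies $\gamma_m(x)$ with $x^m/m!$, and hence the two meanings of $\partial_x$. The equality is then Lemma \ref{lemtheta}.

It follows that $F(f)=\Theta(f^{\otimes p})$. By Lemma \ref{lemDynkin}, we may extend $\langle-\rangle$ to a linear retraction $\sT(V)\to\sL(V)$. The induced algebra morphism $\sD\sT(V)\to\sD\sL(V)$ fixes $F(f)$. It sends the sum defining $\Theta(f^{\otimes p})$, whose words have length at most $p$, to the right-hand side of \eqref{eqchain}.
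\end{proof}

\begin{ex}
For $f=a+b$, second derivatives vanish, so only $H=\{[p]\}$ contributes, and \eqref{eqchain} is Jacobson's formula. The first assertion of the theorem also computes all iterates of the Frobenius: $F^{\circ r}(f)=\Theta(f^{\otimes p^r})$.
\end{ex}

\section{Divided power Poisson algebras}\label{secPois}

We specialise Theorem \ref{theolaw} to characterise $\Gamma(\Pois)$-algebras. The shape of condition (ii) below is due to Fresse \cite{Fr}; the new point is the value of the $\Gamma_{i,j}$. Condition (iii) adapts the polarisation argument of \cite{BK,BYZ}.

\begin{theo}\label{theoPois}
Let $A$ be both a divided power algebra and a restricted Lie algebra, satisfying the Leibniz rule. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the two structures come from a $\Gamma(\Pois)$-algebra structure, necessarily unique;
\item (P1), (P2) and (P3) hold for all $a,b\in A$, with $\Gamma_{i,j}$ given by \eqref{eqGamma};
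\item (P1), (P3) and $F(\gamma_2(a))=0$ hold for all $a,b\in A$.
\end{enumerate}
\end{theo}

\begin{prop}\label{propnonzero}
In the free $\Gamma(\Pois)$-algebra on $a,b$, one has $\Gamma_{i,j}\neq0$ if and only if $i,j\ge1$ and $i+j\le p$.
\end{prop}

Proposition \ref{propnonzero} is proved in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{theoPois}]
To see that (i) implies (ii) and (iii), we may work in the free algebra on two letters $a<b$. There is only one hypertree on $[2]$, so Theorem \ref{theolaw} gives
\[
[f;g]=\sum_{x,y}(\partial_xf)(\partial_yg)[x;y].
\]
This contains (P1). In \eqref{eqchain} for $f=\gamma_m(a)$, only the colour $a$ occurs, and $\langle a^{\otimes r}\rangle=0$ for $1<r<p$. Hence, for $m\ge2$,
\[
F(\gamma_m(a))=\gamma_{m-1}(a)^pF(a)=0.
\]

Now take $f=ab$. The factor $\partial_{i,c}f$ is non-zero in two cases only. If $i$ lies in exactly one element of $H$, the factor is the letter other than the colour of that incidence. If $i$ lies in exactly two elements of $H$, with different colours, the factor is $1$.

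To a pair $(H,c)$ for which all these factors are non-zero, associate the following $p$-tree. Its inner vertices are the elements of $H$. The edge $i$ starts at the element $e$ with $c(i,e)=a$ and ends at the element $e$ with $c(i,e)=b$. If one of these does not exist, that end of the edge is a new leaf. This is a bijection onto the set of all $p$-trees: the inverse records the edges at each inner vertex and their orientations. The word of an inner vertex $e$ is $w_{e,c}$, and the word of a leaf on the edge $i$ is $\partial_{i,c}f$. So Theorem \ref{theolaw} gives
\begin{equation}\label{eqtrees}
F(ab)=\sum_{T}\prod_{v\in T}w_v=\sum_T\prod_{v\in T}\langle w_v\rangle,
\end{equation}
where $T$ ranges over all $p$-trees and the middle expression lies in $\sD\sT(V)$.

In the last sum, the two stars with central word $a^{\otimes p}$ or $b^{\otimes p}$ contribute $b^pF(a)=0$ and $a^pF(b)=0$. At any other inner vertex, $\langle w_v\rangle$ equals $[w_v]/\out(v)$ if $w_v$ begins with $a\otimes b$, and $0$ otherwise. This proves (P2).

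Conversely, assume (ii) or (iii). By Proposition \ref{propBeck}, $\sD(A)$ is a $\Gamma(\Pois)$-algebra, so it satisfies all the relations above. We must show that the morphism of divided power algebras $\varepsilon:\sD(A)\to A$ preserves the bracket and $F$.

For $g\in\sD(A)$, let $K_g$ be the subspace of those $f$ such that $\varepsilon[f;g]=[\varepsilon f;\varepsilon g]$. By the Leibniz rule and (P1), it is stable under products and $\gamma_p$. So it equals $\sD(A)$ as soon as it contains $A$. This is the case for $g\in A$. By antisymmetry, it is then the case for every $g$. Thus $\varepsilon$ preserves the bracket.

By Jacobson's formula, the set $K$ of those $f$ such that $\varepsilon F(f)=F(\varepsilon f)$ is then a subspace. It contains $A$, and it contains all the $\gamma_p(f)$ by (P3). Under (ii), it contains all products by (P2). Under (iii), it contains them because $fg=\gamma_2(f+g)-\gamma_2(f)-\gamma_2(g)$. These elements span $\sD(A)$, so $K=\sD(A)$.
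\end{proof}

\begin{ex}
For $p=2$ there is one admissible tree, and we recover Fresse's relation $F(ab)=ab[a;b]$. For $p=3$ there are three, a path and two stars, and
\[
F(ab)=ab[a;b]^2+ab^2[[b;a];a]+a^2b[[a;b];b].
\]
This agrees with \cite[Remark 3.6]{BYZ}. It corrects the sign of the term $ab[a;b]^2$ printed in \cite[Theorem 10.3]{Ik}.

For $p=5$, put $c=[a;b]$ and $c_{x_1\dots x_r}=[\dots[c;x_1];\dots;x_r]$. Using $c_{ab}=c_{ba}$, one finds:
\begin{align*}
\Gamma_{1,1}&=c^4,&\Gamma_{2,2}&=3c_ac_b-c\,c_{ab},\\
\Gamma_{2,1}&=c^2c_b,&\Gamma_{1,2}&=-c^2c_a,\\
\Gamma_{3,1}&=2c\,c_{bb}-c_b^2,&\Gamma_{1,3}&=2c\,c_{aa}-c_a^2,\\
\Gamma_{3,2}&=c_{abb}+3c_{bba},&\Gamma_{2,3}&=2c_{aab}-c_{aba},\\
\Gamma_{4,1}&=c_{bbb},&\Gamma_{1,4}&=-c_{aaa}.
\end{align*}
\end{ex}

\section{Divided power Poisson algebras with a shifted bracket}\label{secgraded}

In this section, vector spaces are $\Z$-graded, with the Koszul sign rule, and elements are homogeneous. Let $\Lie^{(n)}$ be the operad of Lie algebras with a bracket of degree $n$, and let $\Pois^{(n)}=\Com\circ\Lie^{(n)}$. Our sign conventions are
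\[
[x;y]=-(-1)^{(|x|+n)(|y|+n)}[y;x],\qquad [xy;z]=x[y;z]+(-1)^{|x||y|}y[x;z].
\]
For $p=2$, the free algebras are those of Section \ref{secPois} with an additional grading, and the equivalence of (i) and (ii) in Theorem \ref{theoPois} holds with the same proof. From now on, $p$ is odd.

Fact \ref{factFr} b) and Proposition \ref{propBeck} are formal, and hold for graded vector spaces. The algebra $\sD(V)_+$ is the tensor product of the divided power algebra on the even part of $V$ with the exterior algebra on the odd part.

We now write $\sL=\Gamma(\Lie^{(n)})$. The space $\Lie(k)$ is the kernel of the reduced coproduct on multilinear words, and taking invariants preserves kernels. So, once degrees are raised by $n$, the space $\sL(V)$ is the space of primitive elements of a tensor algebra. By Milnor and Moore \cite[Section 6]{MM}, this is the free graded restricted Lie algebra. In particular, it is generated by $V$ under the bracket and the operation $F$. The latter is defined when $|x|+n$ is even, and satisfies Jacobson's formula and $\ad_{F(x)}=\ad_x^p$. The identity $[x;[x;x]]=0$ is part of the structure.

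\begin{theo}\label{theograded}
Let $A$ be both a $\Gamma(\Com)$-algebra and a $\Gamma(\Lie^{(n)})$-algebra, satisfying the Leibniz rule. These structures come from a $\Gamma(\Pois^{(n)})$-algebra structure if and only if (P1) holds for $a$ even, and:
\begin{itemize}
\item for $n$ even, (P2) and (P3) hold for $a,b$ even, and (P4) holds for $a,b$ odd;
\item for $n$ odd, (P5) holds for $a$ even and $b$ odd.
\end{itemize}
\end{theo}

We first check that, in any $\Gamma(\Pois^{(n)})$-algebra,
\begin{equation}\label{eqpower}
[\gamma_m(a);b]=\gamma_{m-1}(a)[a;b]\qquad\text{for $a$ even.}
\end{equation}
In the operad, $[x_1\cdots x_m;y]$ is the sum of the translates of $\omega=x_1\cdots x_{m-1}[x_m;y]$ over $\Sg_m/\Sg_{m-1}$. Since $a^{\otimes m}$ is invariant, both sides of \eqref{eqpower} are represented by the sum over $\Sg_{m+1}/\Sg_{m-1}$ of the translates of $\omega\otimes a^{\otimes m}\otimes b$.

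Let $E=\sD\sL(\F a\oplus\F b)$ be the free algebra on $a,b$. Choose a multihomogeneous basis $W$ of $\sL(\F a\oplus\F b)$ containing $a$ and $b$. For $w\in W$, let $\partial_w$ be the derivative on $E_+$ with respect to $w$, taken from the right. By the Leibniz rule and \eqref{eqpower}, in any $\Gamma(\Pois^{(n)})$-algebra containing $E$,
\begin{equation}\label{eqad}
\ad_z=\sum_{w\in W}(\partial_wz)\ad_w\qquad(z\in E).
\end{equation}
We shall recover $F(ab)$ from its derivatives. This is close in spirit to the use of K\"ahler differentials in \cite{BYZ}.

\begin{lemm}\label{lemder}
Let $t$ be a third free generator.
\begin{enumerate}[label=\alph*)]
\item The map $z\mapsto[z;t]$ is injective on $E$.
\item If $f\in E$ and $|f|+n$ is even, then $\partial_xF(f)=\ad_f^{p-1}(\partial_xf)$ for $x\in\{a,b\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
In the free algebra on $a,b,t$, the part which is linear in $t$ is the free $E_+$-module on the space of Lie elements linear in $t$. The elements $[w;t]$ are linearly independent, as one sees from the words ending in $t$. So, by \eqref{eqad}, $[z;t]=0$ forces $\partial_wz=0$ for all $w$. Up to sign, $\partial_w$ sends distinct divided monomials involving $w$ to distinct divided monomials. Hence $z=0$, which proves a).

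Let $M$ be the submodule generated by the Lie elements linear in $t$ of length at least $3$. The map $\ad_f$ is an even derivation. By \eqref{eqad}, it preserves $M$ and sends $[a;t]$ and $[b;t]$ into $M$. Therefore
\[
[F(f);t]=\ad_f^{p-1}[f;t]\equiv\sum_{x\in\{a,b\}}\ad_f^{p-1}(\partial_xf)\,[x;t]\pmod M.
\]
Comparing with \eqref{eqad} for $z=F(f)$ gives b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theograded}]
We first prove the relations in $E$. Relation (P1) is a case of \eqref{eqpower}. If $n,a,b$ are all even, then no sign occurs in $E$, and (P2), (P3) follow from Theorem \ref{theoPois}.

In the other two cases we use a count. The Leibniz rule preserves the number of brackets. So each monomial of $F(ab)$ has $p+1$ factors from $W$, of total length $2p$, where $\gamma_m(w)$ counts as $m$ factors. At least two of these factors are letters. If exactly two are letters, then all the others have length $2$.

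\emph{The case where $n$ is even and $a,b$ are odd.} The Lie elements of length $2$ are spanned by the even elements $u=[a;a]$, $v=[a;b]=[b;a]$ and $u'=[b;b]$. Each letter occurs at most once as a factor, so $F(ab)=G\,ab$ for a polynomial $G$ in $u,v,u'$. By Lemma \ref{lemder},
\[
Ga=\partial_bF(ab)=\ad_{ab}^{p-1}(a).
\]
We have $\ad_{ab}=a\ad_b-b\ad_a$, so
\[
\ad_{ab}(a)=va-ub,\qquad \ad_{ab}(b)=u'a-vb.
\]
The monomials with a factor of length at least $3$ span an ideal stable under $\ad_{ab}$. Modulo this ideal, $\ad_{ab}$ kills $u,v,u'$, and $\ad_{ab}^2(a)=(v^2-uu')a$. Hence $G=(v^2-uu')^{(p-1)/2}$. This is (P4).

\emph{The case where $n$ is odd, $a$ is even and $b$ is odd.} Here $\delta=\ad_b$ is an even derivation, $\delta(b)=0$, and $\ad_{ab}=a\delta+b\ad_a$. So the ideal $E_+b$ is stable under $\delta$ and $\ad_{ab}$, and $\ad_{ab}$ acts on the quotient as $a\delta$.

Write $F(ab)=z_0+z_1b$, where no monomial of $z_0$ or $z_1$ has $b$ as a factor. By Lemma \ref{lemder}, $\partial_aF(ab)=\ad_{ab}^{p-1}(b)$ lies in $E_+b$, so $\partial_az_0=0$. No monomial of $z_0$ has a letter as a factor, and the count above gives $z_0=0$. Next, $z_1=\partial_bF(ab)=\ad_{ab}^{p-1}(a)$, so
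\[
F(ab)=(a\delta)^{p-1}(a)\,b.
\]
Deligne's identity \cite[Proposition 5.3]{Ka} states that $(a\delta)^{p-1}(a)=-a\,\delta^{p-1}(a^{p-1})$ for any derivation $\delta$ of a commutative ring of characteristic $p$. Applied to the even part of $E_+$, it gives (P5).

Conversely, suppose that $A$ satisfies the relations. As in the proof of Theorem \ref{theoPois}, the Leibniz rule and (P1) imply that $\varepsilon:\sD(A)\to A$ preserves the bracket. Fix a degree $d$ with $d+n$ even. The elements $f$ of degree $d$ with $\varepsilon F(f)=F(\varepsilon f)$ form a subspace containing $A_d$. It contains all products of degree $d$, since (P2), (P4) and (P5) cover all parities up to the order of the factors. An element $\gamma_p(g)$ can have degree $d$ only if $n$ is even, and it then lies in the subspace by (P3). These elements span $\sD(A)_d$. So $\varepsilon$ preserves $F$, and Proposition \ref{propBeck} applies.
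\end{proof}

\section{The Cartan formula for the top operation}\label{secCohen}

We finally transfer our formulae to Poisson algebras without divided powers. We keep $p$ odd. Let $P(a,b,\dots)$ denote the free graded commutative algebra on the Lie subalgebra of $\sL(\F a\oplus\F b\oplus\cdots)$ generated by the letters under the bracket alone. We call its elements Poisson polynomials. It has a natural morphism of Poisson algebras to the free $\Gamma(\Pois^{(n)})$-algebra, and this morphism kills $a^p$ and $b^p$.

\begin{lemm}\label{leminj}
The morphism $P(a,b)\to E$ is injective on the span of the products of $p+1$ Lie monomials in which each of $a,b$ occurs $p$ times altogether.
\end{lemm}

\begin{proof}
Choose a multihomogeneous basis of the Lie algebra. The monomials in this basis whose exponents are all smaller than $p$ have linearly independent images. Any other monomial of the stated type would be $\ell^p\ell'$, of length $2p$. Then $\ell$ would be a letter, and $\ell'$ a Lie polynomial of length $p\ge3$ in the other letter. Such a polynomial is zero.
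\end{proof}

\begin{rema}
Take $n=0$ and $a,b$ of degree $0$. The Poisson polynomial of Bezrukavnikov and Kaledin lies in the span of Lemma \ref{leminj}, and it equals \eqref{eqBYZ} by \cite[Lemma 3.7]{BYZ}. Expanding $F(a^2+b^2+2ab)=0$ by Jacobson's formula shows that its image in $E$ is $F(ab)$. So, in every restricted Poisson algebra,
\[
F(ab)=a^pF(b)+b^pF(a)+\sum_{i,j}a^ib^j\,\Gamma_{i,j},
\]
with $\Gamma_{i,j}$ given by \eqref{eqGamma}.
\end{rema}

Let $n\ge1$, and let $\mathcal C_{n+1}$ be the operad of little $(n+1)$-cubes. We use the following results of Cohen.

\begin{fact}[{\cite[Theorems 1.1--1.3, 3.1 and Section 13]{Co}}]\label{factCohen}
The mod $p$ homology of a $\mathcal C_{n+1}$-space is a $\Pois^{(n)}$-algebra satisfying $[x;[x;x]]=0$. It has natural operations $Q^sx$ for $|x|\le2s\le|x|+n$. The top one, for $2s=|x|+n$, is denoted by $\xi x$.
\begin{enumerate}[label=\alph*)]
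\item One has $Q^sx=x^p$ if $2s=|x|$, $\ad_{Q^sx}=0$ if $2s<|x|+n$, and $\ad_{\xi x}=\ad_x^p$.
\item If $|a|+|b|+n$ is even, there is a universal Poisson polynomial $\Psi$, of degree $p$ in each variable, such that
\[
\xi(ab)=\sum_{r,s}Q^ra\;Q^sb+\Psi(a,b).
\]
The sum is over $2r\ge|a|$ and $2s\ge|b|$ with $2r+2s=|a|+|b|+n$.
\item The fundamental classes $a,b,t$ of a wedge of three spheres generate a copy of $P(a,b,t)$ in the homology of the free $\mathcal C_{n+1}$-space on this wedge.
\end{enumerate}
\end{fact}

\begin{theo}\label{theoCohen}
For all odd primes $p$ and all $n\ge1$,
\[
\Psi(a,b)=\begin{cases}
\sum_{i,j}a^ib^j\,\Gamma_{i,j}&\text{if $n$, $a$, $b$ are even,}\\[2pt]
ab\,\big([a;b]^2-[a;a][b;b]\big)^{(p-1)/2}&\text{if $n$ is even and $a$, $b$ are odd,}\\[2pt]
-ab\,\ad_b^{p-1}(a^{p-1})&\text{if $n$, $b$ are odd and $a$ is even,}
\end{cases}
\]
where $\Gamma_{i,j}$ is given by \eqref{eqGamma}. The remaining case follows by exchanging $a$ and $b$.
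\end{theo}

\begin{proof}
Work in the homology of the free space of Fact \ref{factCohen} c), and take the bracket of the formula in b) with $t$. By a), $[Q^ra\,Q^sb;t]$ vanishes unless one factor is a top operation. The other factor is then a $p$-th power, and the bracket is $b^p\ad_a^p(t)$ or $a^p\ad_b^p(t)$. Hence, in $P(a,b,t)$,
\[
[\Psi;t]\equiv\ad_{ab}^p(t)\pmod{(a^p,b^p)}.
\]
In the free $\Gamma(\Pois^{(n)})$-algebra on $a,b,t$, this becomes $[\Psi;t]=[F(ab);t]$. By Lemma \ref{lemder} a), the image of $\Psi$ in $E$ is $F(ab)$.

The homological degree of $\Psi$ is $p|a|+p|b|+(p-1)n$. As $n\ge1$, its monomials have $p-1$ brackets, hence $p+1$ factors. So both $\Psi$ and the stated polynomial lie in the span of Lemma \ref{leminj}. They have the same image by Theorem \ref{theograded}, so they are equal.
\end{proof}

\appendix
\section{Proof of Proposition \ref{propnonzero}}\label{app}

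\begin{proof}
Each inner vertex of an admissible tree has an incoming and an outgoing edge. So a maximal directed path begins and ends at leaves, and $i,j\ge1$. The tree has $p+1$ vertices, at least one of which is inner, so $i+j\le p$. Hence $\Gamma_{i,j}=0$ outside the stated range.

The only tree of $\mathcal T_{1,1}$ is the directed path along which the numbers decrease. So $\Gamma_{1,1}=[a;b]^{p-1}\ne0$.

Let $i,j\ge1$ with $3\le i+j\le p$. Compare the coefficients of $a^ib^j$ in \eqref{eqtrees}. In $\sD\sT(V)$, this gives
\[
\Gamma_{i,j}=\sum_T\prod_{v\text{ inner}}w_v,
\]
where $T$ ranges over all $p$-trees with $i$ source leaves and $j$ sink leaves. These products have fewer than $p$ factors, so distinct products are linearly independent. Let $N$ be the number of trees whose product is
\[
(a^{\otimes j}\otimes b^{\otimes i})\,(a\otimes b)^{p-i-j}.
\]
It suffices to show that $p$ does not divide $N$.

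Such a tree consists of a centre, $j$ directed paths leaving it and $i$ directed paths entering it. The numbers decrease along each path. At the centre, all outgoing edges precede all incoming edges. Equivalently, the outgoing paths partition an initial interval $[s]$ into $j$ blocks, and the incoming paths partition its complement into $i$ blocks. In terms of Stirling numbers of the second kind,
\[
N=\sum_sS(s,j)\,S(p-s,i).
\]
Put $q_j(z)=(z-1)\cdots(z-j)$, so that $\sum_sS(s,j)z^{-s}=1/q_j(z)$. Over $\F_p$, the number $N$ is therefore the sum of the residues of $z^{p-1}/(q_iq_j)$ at its finite poles.

The residues of $1/(q_iq_j)$ sum to zero, so we may replace the numerator by $z^{p-1}-1$. This polynomial has a simple zero at each $k\in\F_p^\times$, with derivative $-1/k$. The remaining poles are simple, and lie at $k=1,\dots,\min(i,j)$. Since $q_j'(k)=(-1)^{j-k}(k-1)!\,(j-k)!$, Vandermonde's identity gives, in $\F_p$,
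\begin{align*}
N=-\sum_{k=1}^{\min(i,j)}\frac1{k\,q_i'(k)\,q_j'(k)}
&=\frac{(-1)^{i+j-1}}{i!\,(j-1)!}\sum_k\binom ik\binom{j-1}{j-k}\\
&=\frac{(-1)^{i+j-1}}{i!\,(j-1)!}\binom{i+j-1}{j}.
\end{align*}
This is non-zero, because $j\le i+j-1<p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BYZ} Y.-H. Bao, Y. Ye and J. J. Zhang, \emph{Restricted Poisson algebras}, Pacific J. Math. 289 (2017), 1--34; arXiv:1607.05958.

\bibitem{Be} J. Beck, \emph{Distributive laws}, in Seminar on Triples and Categorical Homology Theory, Lecture Notes in Math. 80, Springer, 1969, 119--140.

\bibitem{Ber} G. M. Bergman, \emph{Some results on counting linearizations of posets}, arXiv:1802.01712.

\bibitem{BK} R. Bezrukavnikov and D. Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. 21 (2008), 409--438.

\bibitem{BEMS} S. Bouarroudj, Q. Ehret, A. Makhlouf and N. Shyntas, \emph{The superization of Hochschild's lemma and restricted Lie--Rinehart superalgebras}, arXiv:2511.18372.

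\bibitem{Ca} H. Cartan, \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan 7, 1954--1955.

\bibitem{Co} F. R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$}, in The Homology of Iterated Loop Spaces, Lecture Notes in Math. 533, Springer, 1976, 207--351.

\bibitem{EG} Q. Ehret and N. Gilliers, \emph{Jacobson identities for post-Lie algebras in positive characteristic}, arXiv:2504.14540.

\bibitem{Fr} B. Fresse, \emph{On the homotopy of simplicial algebras over an operad}, Trans. Amer. Math. Soc. 352 (2000), 4113--4141.

\bibitem{Ho} G. Hochschild, \emph{Simple algebras with purely inseparable splitting fields of exponent 1}, Trans. Amer. Math. Soc. 79 (1955), 477--489.

\bibitem{Ik} S. Ikonicoff, \emph{Divided power algebras and distributive laws}, arXiv:2104.11736.

\bibitem{Ka} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

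\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{OG} J.-M. Oudom and D. Guin, \emph{On the Lie enveloping algebra of a pre-Lie algebra}, J. K-Theory 2 (2008), 147--167.

\bibitem{Re} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\end{thebibliography}
\end{document}
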